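\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\lin}{{\mathrm{lin}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Asymptotics for Nonlinear Integrodifferential Equations]
{Asymptotic Self-Similarity for Large Solutions of Nonlinear Partial
Integrodifferential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\bf Abstract}
\end{center}

\noindent
{\footnotesize The large time behavior of MacCamy's equation for
nonlinear viscoelasticity and heat flow with memory on the line is
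determined for every nonconstant completely monotone kernel. The data
may be arbitrarily large, the solutions may contain shocks, and the
stress law need not be convex. There is a sharp dichotomy. In a solid
of finite viscosity, every entropy solution converges in $L^1$ to a
pair of self-similar Burgers waves. In all other materials, it
converges in $L^1$ to the solution of the linearized equation. For
regularly varying kernels, this yields fundamental solutions of
fractional diffusion equations as limits in liquids and gels, and
stable densities as limits in slowly relaxing solids.}

\section{Introduction}

Solutions of the heat equation with integrable data spread at the rate
$\sqrt t$ and approach a multiple of the Gaussian. Solutions of
Burgers' equation $\theta_t+(\theta^2)_x=\theta_{xx}$ spread at the
same rate, but by the Hopf--Cole formula their limiting profile is
skew and depends nonlinearly on the mass. Thus a nonlinear term can
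shape the limit although the solution tends to zero.

\medskip
This paper decides when that happens in a medium with memory. The
problem is
\begin{equation}\label{ide}
u_t=p_x,\qquad
p=p_0+a_0\,\sigma(u)_x+\int_0^t a(t-\tau)\,\sigma(u(\cdot,\tau))_x\,d\tau
\end{equation}
for $x\in\R$, $t>0$, with $u(\cdot,0)=u_0$. In viscoelasticity, $u$ is
the strain, $p$ is the velocity and $a$ is the relaxation modulus. The
same equation describes heat flow with memory (\cite{maccamy}). Set
$A(t)=a_0+\int_0^ta$. For $\sigma(u)=u$ and $p_0=0$, and in any
dimension, Engler \cite{engler} considered positive definite kernels
for which $A$ is regularly varying with index $\beta\in(-1,1]$. He
showed that rescaled solutions converge, in Sobolev spaces of negative
order, to fundamental solutions of fractional diffusion equations, and
he obtained convergence in $L^2$ for a class of exponentially decaying
kernels. For a one-dimensional solid, his limit is a pair of point
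masses, in which the shape of the pulses is not visible.

\medskip
Here $\sigma$ is nonlinear and increasing, with $\sigma'(0)=1$, and
the data are arbitrary in $L^1\cap L^2$. Let $a$ be completely
monotone. The outcome depends on the equilibrium wave speed and on the
viscosity,
\[
c=\sqrt{a(\infty)},\qquad \nu=a_0+\int_0^\infty(a(t)-c^2)\,dt .
\]
The material is a solid if $c>0$, and only then is an initial velocity
$p_0\ne0$ admitted. Purely elastic materials ($\nu=0$) are excluded. I
prove the following for every entropy solution.

\smallskip
1. If $c=0$ or $\nu=\infty$, then $\|u(t)-u^{\lin}(t)\|_{L^1}\to0$,
where $u^{\lin}$ solves the linear problem with the same data
(Theorem~\ref{thm:lin}). Regular variation is not needed for this.

2. Under regular variation, $u$ is then asymptotically self-similar in
$L^1$ (Theorem~\ref{thm:ss}). For $|\beta|<1$ the profile is the one
found in \cite{engler}. For solids with $a(t)-c^2\sim t^{-\alpha}$,
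$0<\alpha\le1$, it consists of two stable densities of index
$1+\alpha$ that travel with speeds $\pm c$.

3. If $c>0$ and $\nu<\infty$, then $u$ converges in $L^1$, and in
$L^2$ at the natural scale, to two Burgers waves
(Theorem~\ref{thm:burgers}). The first statement then fails unless
$\sigma''(0)=0$ or both waves have mass zero.

\medskip
Equation \eqref{ide} has no maximum principle and no $L^1$
contraction in general, and for smooth kernels it forms shocks. The
proofs start from a convolution square root of $A$. This turns
\eqref{ide} into the system of nonlinear elasticity, with $\partial_t$
replaced by a nonlocal derivative that dissipates every convex
entropy. Entropies with a kink then give a bound in $L^1$ for data of
any size, and they also show that oscillations on bounded scales die
out in $L^1$. The dichotomy comes from the subordinator associated
with the nonlocal derivative: the nonlinearity can survive only if
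this process has finite variance.

\medskip
The closest earlier result is due to Zeng \cite{zeng}, who proved
convergence to Burgers waves, with rates, for viscoelastic solids with
small smooth data. Small smooth solutions were constructed in
\cite{maccamy,hrusa}, small $BV$ solutions in \cite{daf2}, and large
weak solutions in \cite{nrt,gripenberg}. For $a(t)=e^{-t}$ the
equation is the damped $p$-system, whose large solutions are studied
in \cite{serre}. I know of no earlier determination of the profile of
large solutions for general kernels. In the linear theory, stable laws
were identified as pulse shapes by Kreis and Pipkin
\cite{kreis,pipkin}, and the subdiffusive case is treated in
\cite{ksz,cqw}. The square root and its probabilistic meaning are also
known from the linear theory (\cite{fujita,pruss,hanyga}). Scalar
conservation laws with a nonlocal time derivative appear in
\cite{cgl}, and the entropy condition below is modelled on
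\cite{alibaud}. The idea of deriving $L^1$ bounds from a convex
entropy with a conical point is due to Dafermos, who used it for
solutions of small oscillation (\cite[Ch.~XVI]{daf}). The rescaling
argument in section 7 follows a pattern familiar from scalar
convection-diffusion equations, for which see \cite{ez}.

\medskip
Section 2 contains the assumptions and the factorization. The $L^1$
bound and the decay of the energy are proved in section 3. Section 4
shows that a solution may be replaced by its time averages. The three
theorems occupy sections 5, 6 and 7. Two estimates for scalar
convolution operators are proved in appendix A, and entropy solutions
are constructed in appendix B.

\medskip
Functions of time are extended by zero to $t<0$. An asterisk denotes
convolution in $t$, a tilde the Laplace transform, and $\|\cdot\|_r$
the norm of $L^r(\R)$ in $x$. Constants $C$ may depend on the kernel,
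on $\sigma$ and on the data, but not on $t$.

\section{Factorization and Entropy Solutions}

Write \eqref{ide} in the integrated form
\begin{equation}\label{inte}
u=u_0+t\,p_0'+A*\sigma(u)_{xx},
\end{equation}
and let $c^2=\lim_{t\to\infty}A(t)/t$. The following assumptions are
in force throughout.

\begin{itemize}
\item[(K)] Either $a_0\ge0$ and $a\in L^1_{loc}[0,\infty)$ is
completely monotone, and not constant if $a_0=0$; or
$A\in L^1_{loc}[0,\infty)$ is itself completely monotone and
$\int_0^\infty A=\infty$.
\item[(S)] $\sigma\in C^2(\R)$, $\sigma(0)=0$, $\sigma'(0)=1$,
$\inf\sigma'>0$, and $\sigma''\in L^1\cap L^\infty$.
\item[(D)] $u_0,p_0\in L^1\cap L^2(\R)$, and $p_0=0$ if $c=0$.
\end{itemize}

The second alternative in (K) covers subdiffusion. The conditions on
$\sigma$ at infinity are no restriction for bounded classical
solutions, since $\sigma$ can be altered outside their range.

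\medskip
Set $\phi(s)=\tilde A(s)^{-1/2}$. Reciprocals of Stieltjes functions
are complete Bernstein functions, and this class is closed under
geometric means (\cite[Ch.~6, 7]{ssv}). Now $\phi$ is the geometric
mean of $s$ and $1/(a_0+\tilde a)$, or of $1$ and $1/\tilde A$.
Therefore
\[
\phi(s)=ds+\int_0^\infty(1-e^{-s\tau})\mu(\tau)\,d\tau,
\qquad 1/\phi=\tilde\ell,
\]
where $d\ge0$ and $\mu,\ell$ are completely monotone. Since $\phi$ is
not linear, $\mu$ is positive and log-convex. Note that
$A=\ell*\ell$ and $\ell(\infty)=c$. Put
$\bar\mu(t)=\int_t^\infty\mu$ and
$\kappa=d\,\delta_0+\bar\mu\,dt$, so that $\kappa*\ell=1$. The
operator
\[
\cD f=\partial_t(\kappa*f)
=df'+\int_0^\infty\bigl(f(t)-f(t-\tau)\bigr)\mu(\tau)\,d\tau
\]
has the order preserving inverse $\ell\,*$. If $c>0$ and $b=a-c^2$,
then
\begin{equation}\label{solid}
\phi(s)=\frac{s}{\sqrt{c^2+s(a_0+\tilde b(s))}},\qquad
\kappa([0,\infty))=\frac1c,\qquad
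\int_0^\infty\tau^2\mu\,d\tau=\frac{\nu}{c^3}.
\end{equation}

Let $Y(t)=\int_0^t\ell$ and $h(t)=(1+Y(t))^{-1/2}$ for $t\ge0$. The
function $Y$ is concave and unbounded, and $\cD Y=1$ for $t>0$. Hence
\begin{equation}\label{Y}
\bar\mu Y\le1,\qquad t\ell(t)\le Y(t),\qquad
h(\tau)\le(t/\tau)^{1/2}h(t)\quad(0<\tau\le t).
\end{equation}

Call $\psi:(0,\infty)\to\R$ a \emph{test kernel} if it vanishes near
$0$ and $\psi/\mu$ is bounded. Then $\psi$ is integrable and
$[\psi]=(\int\psi^2/\mu)^{1/2}$ is finite. If
$\psi\in C_0^\infty(0,\infty)$, then $\psi$ is a test kernel. So is
$\cD\psi$, by log-convexity of $\mu$, and $\int\cD\psi=0$. Fix a
probability density $\chi\in C_0^\infty(0,1)$ and write $Jf=\chi*f$.

\medskip
Now put $v=\kappa([0,t])\,p_0+\ell*\sigma(u)_x$, that is,
$v=\kappa*p$. Then \eqref{inte} reads $u=u_0+\ell*v_x$. With
$U=(u,v)$ and $F(U)=-(v,\sigma(u))$, it is equivalent to
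\begin{equation}\label{sys}
\cD U+F(U)_x=G,\qquad G=(\kappa\,u_0,\ \kappa*\kappa\,p_0).
\end{equation}
Write $G=d\,U_0\delta_0+g$, where $U_0=(u_0,d\,p_0)$ and $g$ is a
function, and agree that $U(\cdot,0)=U_0$. Let $\gamma=\kappa$ if
$c=0$ and $\gamma=\kappa+\kappa*\kappa$ if $c>0$, and let
$g_0=|u_0|+|p_0|$. Then
\begin{equation}\label{gamma}
|G|\le g_0\gamma,\qquad \ell*\gamma\le C,\qquad
\gamma(t)\le C\bar\mu(t/2)\le Ch(t)^2\quad(t\ge1),
\end{equation}
where $\gamma(t)$ denotes the density of $\gamma$.

A \emph{convex pair} is a pair of $C^2$ functions $(\eta,q)$ on
$\R^2$ with $q_u=-\sigma'\eta_v$ and $q_v=-\eta_u$, such that $\eta$
is convex and has bounded second derivatives. An example is the energy
$e=\frac12v^2+\int_0^u\sigma$, with flux $-v\sigma(u)$. Set
\[
\eta(V|U)=\eta(V)-\eta(U)-\nabla\eta(U)\cdot(V-U).
\]

\begin{definition}
A distributional solution $U\in L^\infty_{loc}([0,\infty);L^2)$ of
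\eqref{sys} is an \emph{entropy solution} if
\begin{multline}\label{ent}
\cD\eta(U)+q(U)_x+\int_0^\infty\eta\bigl(U(t-\tau)\big|U(t)\bigr)
\mu(\tau)\,d\tau\\
\le d\,\eta(U_0)\,\delta_0+\nabla\eta(U)\cdot g
\end{multline}
in the sense of distributions on $\R^2$, for all convex pairs with
$\eta(0)=0$.
\end{definition}

For smooth solutions, \eqref{ent} holds with equality; it is
\eqref{sys} multiplied by $\nabla\eta(U)$. If $a_0=0$ and
$a\in C^1[0,\infty)$, then $\mu$ is integrable. In that case
\eqref{sys} is the $p$-system with a memory term of order zero, and
\eqref{ent} is the usual entropy condition. For all other kernels,
appendix B gives existence under (S) and (D) alone. For integrable
$\mu$ it gives existence under the customary hypotheses of compensated
compactness. Uniqueness will not be needed.

From now on $U$ is an entropy solution. Since
$U=\ell*G-\ell*F(U)_x$, it is weakly continuous in $L^2$ for $t>0$.
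By lower semicontinuity, the upper bounds for norms that are derived
below for almost all $t$ therefore hold for all $t$.

\medskip
Set $N=\sigma(u)-u$, so that $|N|\le Cu^2$. The variables
$r_\pm=u\mp v$ satisfy
\begin{equation}\label{char}
\cD r_\pm\pm(r_\pm+N)_x=G_\pm,\qquad
G_\pm=\kappa\,u_0\mp\kappa*\kappa\,p_0 .
\end{equation}
The symmetry $(x,v,p_0)\mapsto(-x,-v,-p_0)$ exchanges them, so it is
usually enough to treat $r_+$. Let $(S_y)_{y\ge0}$ be the subordinator
with $\E e^{-sS_y}=e^{-y\phi(s)}$, let $P_y$ be the law of $S_y$, and
let $L_t=\inf\{y:S_y>t\}$. Taking Laplace transforms, one finds
\begin{equation}\label{renew}
\int_0^\infty P_y\,dy=\ell\,dt,\qquad
(\kappa*P_y)(dt)\,dy=\Prob(L_t\in dy)\,dt .
\end{equation}
The inverse of $\cD+\partial_x$ is the order preserving operator
\[
\cS f(x,t)=\int_0^\infty(P_y*f)(x-y,t)\,dy .
\]
The solution of \eqref{sys} for $\sigma(u)=u$ is denoted by
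$U^{\lin}$. Thus $r_+^{\lin}=\cS G_+$. It is an entropy solution of
the linear problem, by Proposition~\ref{prop:ex}.

\section{Bounds in $L^1$ and Decay of the Energy}

In the linear case, $|r_\pm|$ are convex entropies. The first lemma
shows that in general they become convex entropies after a quadratic
correction, on the whole state space. Let
$j(X)=\sqrt{X^2+\eps^2}-\eps$, which increases to $|X|$ as
$\eps\downarrow0$.

\begin{lemma}\label{lem:ent}
Let $K=(u_*,v_*)\in\R^2$, $\lambda_*=\sqrt{\sigma'(u_*)}$, and
$X_\pm=\lambda_*(u-u_*)\mp(v-v_*)$. There are convex pairs
$(\eta_\pm,q_\pm)$ such that
\begin{gather*}
j(X_\pm)+|U-K|^2\le\eta_\pm\le j(X_\pm)+C|U-K|^2,\\
|q_\pm\mp\lambda_*\eta_\pm|\le C|U-K|^2,\qquad
|\nabla\eta_\pm|\le C(1+|U-K|),
\end{gather*}
with $C$ independent of $K$ and $\eps$. In particular,
$|q_\pm|\le C\eta_\pm$.
\end{lemma}

\begin{proof}
After a translation, $K=0$. By the reflection $v\mapsto-v$ it suffices
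to construct $\eta_-$. Let $\lambda=\sqrt{\sigma'}$ and
$z=\int_0^u\lambda$. By (S), the function $m(z)=\lambda_z/(2\lambda)$
is bounded in $L^1\cap L^\infty$, uniformly in $K$. Entropies are the
solutions of $\eta_{uu}=\lambda^2\eta_{vv}$. In terms of
$\omega_\pm=\sqrt{\lambda/\lambda_*}\,(\eta_v\pm\eta_z)$, this
equation and the relation $\eta_{vz}=\eta_{zv}$ become
$(\partial_z\mp\partial_v)\omega_\pm=m\,\omega_\mp$, or
\[
\omega_\pm(z,v)=\omega_\pm(0,v\pm z)
+\int_0^zm(\zeta)\,\omega_\mp\bigl(\zeta,v\pm(z-\zeta)\bigr)\,d\zeta .
\]
Solve this system with $\omega_+(0,v)=2j'(v)$ and $\omega_-(0,v)=0$,
and normalize $\eta$ and $q$ to vanish at the origin. By Gronwall's
inequality $|\omega_\pm|\le2e^{\|m\|_1}$. Hence $\nabla\eta$ is
bounded, and both $\eta_v$ and $\eta_z$ equal $j'(v+z)+O(|z|)$. Since
$q_z=-\lambda\eta_v$ and $q_v=-\lambda\eta_z$, integration from $z=0$
gives
\[
\eta=j(v+z)+O(z^2)=j(X_-)+O(u^2),\qquad q=-\lambda_*\eta+O(u^2).
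\]

The $v$-derivatives of $\omega_\pm$ satisfy the same system. Write
them as $2j''(v+z)+k_+$ and $k_-$. The only forcing term in the
equations for $k_\pm$ is
\[
2\int_0^zm(\zeta)\,j''(v-z+2\zeta)\,d\zeta,
\]
and it is bounded by $2\|m\|_\infty$ because $\int j''=2$. Thus
$|k_\pm|\le2\|m\|_\infty e^{\|m\|_1}$. The Hessian of $\eta$ in the
variables $(u,v)$ is the form
\[
\tfrac12\sqrt{\lambda_*/\lambda}\,\sum_\pm
\partial_v\omega_\pm\,(\xi_2\pm\lambda\xi_1)^2 .
\]
It is bounded for each $\eps$. Since $j''\ge0$, it is bounded below by
$-C|\xi|^2$ uniformly in $\eps$. Adding a large fixed multiple of
$e(U|K)$ to $\eta$ gives $\eta_-$.
\end{proof}

For these entropies, with $\eta_\pm(0)$ subtracted, the right side of
\eqref{ent} is at most
\begin{equation}\label{source}
C(1+|K|+|U|)\,g_0\,\gamma .
\end{equation}
Let $E(t)=\int e(U)\,dx$, which is comparable to $\|U(t)\|_2^2$, and
set
\[
D(t)=\int_0^\infty\|U(t-\tau)-U(t)\|_2^2\,\mu(\tau)\,d\tau,
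\qquad B=D+h^4 .
\]

\begin{proposition}\label{prop:decay}
For all $t>0$, $\|U(t)\|_1\le C$ and $E(t)\le Ch(t)$.
\end{proposition}

\begin{proof}
Integrating \eqref{ent} for the energy over $x$ gives
\begin{equation}\label{energy}
\cD E+c_0D\le C\gamma\int|F(U)|\,g_0\,dx
\end{equation}
with some $c_0>0$. Convolve with $\ell$. By \eqref{gamma},
$\sup_{[0,T]}E\le C\sup_{[0,T]}E^{1/2}$, so $E$ is bounded.

Next take $\eta=\eta_++\eta_-$ with $K=0$, and let
$I=\int\eta(U)e^{-\delta|x|}dx$. By \eqref{ent} and \eqref{source},
$\cD I\le C\delta I+C\gamma$. Hence
$\sup_{[0,T]}I\le C\delta Y(T)\sup_{[0,T]}I+C$. Letting $\delta\to0$
and then $\eps\to0$ proves the $L^1$ bound.

The dissipation $D$ measures regularity in time only, but the equation
converts this into regularity in space. Let $H=JF(U)$. By \eqref{sys},
\begin{equation}\label{Hx}
H_x=JG-\cD\chi*U
=JG-\int_0^\infty\cD\chi(\tau)\bigl(U(t-\tau)-U(t)\bigr)d\tau .
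\end{equation}
Since $\chi$ and $\cD\chi$ are test kernels and $F$ is Lipschitz
continuous, the Cauchy--Schwarz inequality and \eqref{gamma} yield
\begin{equation}\label{split}
\|H_x\|_2^2+\|F(U)-H\|_2^2\le CB\qquad(t>2).
\end{equation}
One can now argue as in Nash's proof of decay for parabolic equations.
We have $\|H\|_\infty\le C\|H\|_1^{1/3}\|H_x\|_2^{2/3}\le CB^{1/3}$,
and so $E\le C(B^{1/3}+B)$. As $E$ is bounded, $E^3\le CB$. For $t>2$
the right side of \eqref{energy} is at most
\[
Ch^2(B^{1/3}+B^{1/2})\le\tfrac12c_0B+Ch^3 .
\]
Therefore $\cD E+c_1E^3\le Ch^3$ on $(2,\infty)$ with some $c_1>0$,
and Lemma~\ref{lem:comp} applies.
\end{proof}

In particular, $\|N(t)\|_1\le Ch(t)\to0$.

\section{Averages in Time}

The nonlinear term $N_x$ can be estimated only after smoothing. This
section shows that the smoothing does not affect limits in $L^1$.

\begin{lemma}\label{lem:mix}
If $\psi\in L^1(0,\infty)$ and $\int\psi=0$, then
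$\|\psi*U(t)\|_1\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
By density and the $L^1$ bound, assume $\psi\in C_0^\infty(0,\infty)$.
The function $f=r_++N$ satisfies $(\cD+\partial_x)f=\cD N+G_+$. A
Fourier--Laplace transformation shows that for every $R>0$
\[
f(x,t)=(P_R*f)(x-R,t)+\int_0^R\bigl(P_y*(\cD N+G_+)\bigr)(x-y,t)\,dy .
\]
Consequently
\[
\|\psi*f(t)\|_1\le C\int|\psi*P_R|
+C\int_0^RP_y*\bigl(|\cD\psi|*h+|\psi|*\gamma\bigr)(t)\,dy .
\]
The function in parentheses is bounded and tends to zero, so the last
term vanishes as $t\to\infty$. The first term is $O(R^{-1/2})$ by
Lemma~\ref{lem:poisson}(a). Let $R\to\infty$ and recall that
$\|N\|_1\to0$.
\end{proof}

\begin{proposition}\label{prop:avg}
$\|U(t)-JU(t)\|_1\to0$ as $t\to\infty$.
\end{proposition}

\begin{proof}
Let $V=JU$. By \eqref{Hx} and Lemma~\ref{lem:mix}, $\|H_x\|_1\to0$.
Here $H=-(Jv,Ju+JN)$ and $\|JN\|_1\to0$. Apply the lemma also to
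$\chi-\chi(\cdot-\tau)$, and recall that $E\to0$. It follows that for
fixed $\xi\in\R$ and $\tau\ge0$ the bounded quantity
\[
\Delta(\xi,\tau,t)=\|V(\cdot+\xi,t-\tau)-V(\cdot,t)\|_1
+\|V(\cdot+\xi,t-\tau)-V(\cdot,t)\|_2^2
\]
tends to zero as $t\to\infty$.

To pass from $V$ to $U$, regard part of the memory term as a
relaxation towards $V$. Choose $\Lambda>0$ with $2\Lambda\chi\le\mu$.
Let $\cD_1$, $\phi_1$, $\kappa_1$ be defined like $\cD$, $\phi$,
$\kappa$, with $\mu-2\Lambda\chi$ in place of $\mu$. Thus
$\cD=\cD_1+2\Lambda(1-J)$. Fix $K$, and let $\eta=\eta_++\eta_-$ and
$q=q_++q_-$. For $t<0$ read $\eta(U)$ and $\eta(V)$ as the constant
$\eta(0)$; constants on the whole time axis are annihilated by $\cD$
and $\cD_1$. By convexity, the integral in \eqref{ent} is at least
\[
2\Lambda\bigl(J\eta(U)-\eta(U)-\nabla\eta(U)\cdot(V-U)\bigr)
\ge2\Lambda\bigl(J\eta(U)-\eta(V)\bigr).
\]
Therefore
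\[
\cD_1\eta(U)+q(U)_x+2\Lambda\eta(U)
\le2\Lambda\eta(V)+C(1+|K|+|U|)g_0\gamma .
\]
Choose $\delta>0$, independent of $K$ and $\eps$, with
$\delta|q|\le\Lambda\eta$. Write
$\langle f\rangle=\int f(x)e^{-\delta|x-x_0|}dx$. Then
\[
(\cD_1+\Lambda)\langle\eta(U)\rangle\le2\Lambda\langle\eta(V)\rangle
+C\gamma\,\langle(1+|K|+|U|)g_0\rangle .
\]
Since $\phi_1$ is a Bernstein function, $\Lambda/(\phi_1+\Lambda)$ is
the Laplace transform of a probability measure $\pi$. Convolve with
$\pi$ and let $\eps\to0$. The result is
\begin{multline*}
\langle|U-K|\rangle\le C\,\pi*\langle|V-K|+|V-K|^2\rangle\\
+C\,\pi*\bigl(\gamma\,\langle(1+|K|+|U|)g_0\rangle\bigr).
\end{multline*}
For almost all $(x_0,t)$ this holds for all rational $K$, and so by
continuity for all $K$. Insert $K=V(x_0,t)$ and integrate over $x_0$.
Since $U$ and $V$ are bounded in $L^2$, one obtains
\begin{multline*}
\|U(t)-V(t)\|_1\le C\iint\bigl(\Delta(\xi,0,t)+\Delta(\xi,\tau,t)\bigr)
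e^{-\delta|\xi|}\,d\xi\,\pi(d\tau)\\+C\,\pi*\gamma(t).
\end{multline*}
The integral tends to zero by dominated convergence. Finally,
$\pi*\kappa_1(t)=\Lambda\pi((t,\infty))$, and $\kappa-\kappa_1$ is a
bounded function with compact support. Thus $\pi*\kappa$ is bounded
and tends to zero. If $c>0$, then $\kappa$ is finite, and the same is
true of $\pi*\kappa*\kappa$. Hence $\pi*\gamma(t)\to0$.
\end{proof}

\section{Asymptotically Linear Behavior}

\begin{theorem}\label{thm:lin}
Assume {\rm(K), (S), (D)}, and suppose that $c=0$, or that $c>0$ and
$\nu=\infty$. Then every entropy solution satisfies
\[
\lim_{t\to\infty}\|U(t)-U^{\lin}(t)\|_1=0 .
\]
\end{theorem}

Since $\|u(t)\|_1\ge|\int u_0|$, this gives the leading term of $u$
whenever the mass is not zero. By \eqref{solid}, the hypothesis says
exactly that $\E S_1^2=\infty$. The divergence may be arbitrarily
slow, so the proof cannot afford to lose a logarithm.

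\begin{proof}
Let $Z=\cS N$ and $\rho=r_++N-r_+^{\lin}$. By \eqref{char},
$\rho=\cD Z$, that is, $Z=\ell*\rho$. The results of sections 3 and 4
apply to both $U$ and $U^{\lin}$. By Proposition~\ref{prop:avg} it
suffices to show that $\|J\rho(t)\|_1\to0$. By Lemma~\ref{lem:mix},
\begin{equation}\label{wiener}
\Bigl\|f*\rho(t)-\Bigl(\int f\Bigr)J\rho(t)\Bigr\|_1\to0
\qquad\text{for all }f\in L^1(0,\infty).
\end{equation}
For a test kernel $\psi$ define
\[
\cD_\psi f(t)=\int_0^\infty\bigl(f(t)-f(t-\tau)\bigr)\psi(\tau)\,d\tau .
\]
Since $\|N\|_1\le Ch$, Lemma~\ref{lem:poisson}(b) gives
\begin{equation}\label{key}
\limsup_{t\to\infty}\|\cD_\psi Z(t)\|_1\le C[\psi],
\end{equation}
with $C$ independent of $\psi$.

As $\ell$ decreases to $c$, the function $\ell-\ell(\cdot-\tau)$ has
$L^1$ norm at most $2Y(\tau)$ and integral $c\tau$. If $\psi$ has
compact support, then $\cD_\psi\ell$ is therefore integrable, with
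integral $c\int\tau\psi$. Since $\cD_\psi Z=(\cD_\psi\ell)*\rho$, it
follows from \eqref{wiener} that for such $\psi$
\begin{equation}\label{compact}
\Bigl\|\cD_\psi Z(t)-c\Bigl(\int\tau\psi\,d\tau\Bigr)J\rho(t)\Bigr\|_1\to0 .
\end{equation}

Suppose that $c>0$, and take $\psi=\tau\mu\,1_{[1,R]}$. Then
$\int\tau\psi=[\psi]^2=\int_1^R\tau^2\mu$. By \eqref{key} and
\eqref{compact},
\[
\limsup_{t\to\infty}\|J\rho(t)\|_1\le
C\Bigl(\int_1^R\tau^2\mu\,d\tau\Bigr)^{-1/2}.
\]
The right side tends to zero as $R\to\infty$, because $\nu=\infty$.

Suppose that $c=0$, and take $\psi=\cD\chi$. Since $\int\psi=0$, one
has $J\rho=\psi*Z=-\cD_\psi Z$. Split $\psi$ at $\tau=R$. By
\eqref{compact}, the part with $\tau\le R$ contributes nothing in the
limit. By \eqref{key}, the other part contributes at most
$C\bar\mu(R)^{1/2}$. Again let $R\to\infty$.
\end{proof}

\section{Self-Similar Limits in $L^1$}

Let $M=\int u_0$. For solids, the masses of the two outgoing waves are
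\[
M_\pm=\frac12\int\Bigl(u_0\mp\frac{p_0}{c}\Bigr)dx .
\]
For $|\beta|<1$ let $w_{1+\beta}$ be the probability density with
Fourier transform $E_{1+\beta}(-\xi^2)$, where $E_{1+\beta}$ is the
Mittag-Leffler function. For $0<\alpha\le1$ let $f_\alpha$ be the
stable density with $\int e^{-sz}f_\alpha(z)\,dz=\exp(s^{1+\alpha})$
for $s\ge0$. The densities $w_1$ and $f_1$ are Gaussian.

\begin{theorem}\label{thm:ss}
Assume {\rm(K), (S), (D)}, and let $U=(u,v)$ be an entropy solution.

\noindent
a) Let $A$ be regularly varying with index $\beta\in(-1,1)$, and set
$k=k(t)=\sqrt{\Gamma(1+\beta)\,tA(t)}$. Then
\[
k\,u(k\,\cdot\,,t)\to M\,w_{1+\beta}\quad\text{in }L^1(\R).
\]
b) Let $c>0$ and $\nu=\infty$, and let $b=a-c^2$ be regularly varying
with index $-\alpha\in[-1,0)$. Define $k=k(t)$ by
$2k^2=t\,\tilde b(c/k)$. Then
\[
\int_\R\Bigl|u(x,t)-\sum_\pm\frac{M_\pm}{k}\,
f_\alpha\Bigl(\frac{ct\mp x}{k}\Bigr)\Bigr|\,dx\to0 .
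\]
\end{theorem}

Part a) applies for instance to $a(t)=e^{-t}$, with a Gaussian limit,
and to $a(t)=t^{\beta-1}$ with $0<\beta<1$. In part b), the kernel
$1+t^{-\alpha}$ with $\alpha<1$ produces skew pulses of width
$t^{1/(1+\alpha)}$. The kernel $1+(1+t)^{-1}$ produces Gaussian pulses
of width $\sqrt{t\log t}$.

\begin{proof}
By Theorem~\ref{thm:lin} and Proposition~\ref{prop:avg}, $u$ may be
replaced by
\[
Ju^{\lin}=\frac12\sum_\pm\int_0^\infty
\bigl(\Phi_1(y,t)\,u_0(x\mp y)\mp\Phi_2(y,t)\,p_0(x\mp y)\bigr)dy .
\]
Here $\Phi_i(y,t)=\E\,\zeta_i(t-S_y)$, with $\zeta_1=\chi*\kappa$ and
$\zeta_2=\chi*\kappa*\kappa$. By \eqref{renew}, $\int\Phi_1\,dy=1$ for
$t\ge1$, and $\int\Phi_2\,dy\to1/c$ if $c>0$. Since $k\to\infty$, the
rescaled data act as approximate identities, up to their masses. So it
is enough to find the $L^1$ limits of the rescaled $\Phi_i$. By
Scheff\'e's argument, a pointwise lower bound with the correct
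integral suffices.

a) Let $\vartheta=(1+\beta)/2$. Karamata's Tauberian theorem and the
monotone density theorem (\cite[\S1.7]{bingham}) give
\[
k\,\phi(s/t)\to s^\vartheta,\qquad
k\,\bar\mu(t\tau)\to\tau^{-\vartheta}/\Gamma(1-\vartheta),
\]
locally uniformly in $s,\tau>0$. Thus $S_{ky}/t$ converges in law to
the stable subordinator $S^*_y$ with exponent $s^\vartheta$. By
Fatou's lemma,
\[
\liminf_{t\to\infty}k\,\Phi_1(ky,t)\ge
\frac{\E[(1-S_y^*)^{-\vartheta};\,S_y^*<1]}{\Gamma(1-\vartheta)} .
\]
By \eqref{renew}, the right side is the density of the first passage
time $L_1^*$ of $S^*$. It is classical that
$\E e^{zL^*_1}=E_\vartheta(z)$, so
$\E\cos(\xi L_1^*)=E_{2\vartheta}(-\xi^2)$. Hence the symmetrized
density is $w_{1+\beta}$.

b) The function $\tilde b$ is regularly varying at $0$ with index
$\alpha-1$. So $k$ has index $1/(1+\alpha)$, and $k=o(t)$. By
\eqref{solid}, $s/c-\phi(s)\sim s^2\tilde b(s)/(2c^3)$ as $s\to0$. If
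$y\sim ct$, it follows that
\[
\log\E\,e^{-s(cS_y-y)/k}=y\bigl(s/k-\phi(cs/k)\bigr)\to s^{1+\alpha}
\qquad(s\ge0).
\]
Thus $(cS_y-y)/k$ converges in law to the density $f_\alpha$. The law
of $S_1$ is not a lattice law. Stone's local limit theorem
\cite{stone} therefore gives, for $y=ct-kz$ with fixed $z$ and for
every bounded interval $I$,
\[
k\,\Prob(t-S_y\in I)\to c\,|I|\,f_\alpha(z).
\]
(The theorem concerns integer $y$ and is uniform in the position of
$I$. It extends to real $y$ because the increments
$S_y-S_{\lfloor y\rfloor}$ are tight.) The $\zeta_i$ are continuous
and nonnegative, so
$\liminf k\,\Phi_i(ct-kz,t)\ge c\,f_\alpha(z)\int\zeta_i$. These
bounds have the integrals $1$ and $1/c$, as required.
\end{proof}

\section{Solids with Finite Viscosity}

The remaining case is $c>0$, $\nu<\infty$. Let $\theta_M$ be the
self-similar solution of
\begin{equation}\label{burgers}
\theta_t+b_0(\theta^2)_\xi=\frac\nu2\,\theta_{\xi\xi},\qquad
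\theta(\cdot,0)=M\delta_0,\qquad b_0=\frac{c\,\sigma''(0)}4 .
\end{equation}
If $\mathcal N$ is the standard normal distribution function, then
\[
\theta_M(\xi,t)=-\frac{\nu}{2b_0}\,\partial_\xi
\log\Bigl(1+(e^{-2b_0M/\nu}-1)\,\mathcal N\bigl(\xi/\sqrt{\nu t}\bigr)\Bigr).
\]
For $b_0=0$ this is to be read as $M$ times the heat kernel.

\begin{theorem}\label{thm:burgers}
Assume {\rm(K), (S), (D)}, $c>0$ and $\nu<\infty$. Set
\[
\bar u(x,t)=\theta_{M_+}(x-ct,t)+\theta_{M_-}(-x-ct,t).
\]
Then every entropy solution satisfies
\[
\|u(t)-\bar u(t)\|_1+t^{1/4}\|u(t)-\bar u(t)\|_2\to0
\qquad(t\to\infty).
\]
\end{theorem}

Applied to $\sigma(u)=u$, the theorem shows that $u^{\lin}$ approaches
two Gaussians. But $\theta_M$ is not Gaussian if $b_0M\ne0$. Hence the
hypothesis on the kernel in Theorem~\ref{thm:lin} is also necessary.

\begin{proof}
By \eqref{solid}, $\kappa$ and $\gamma$ are finite measures with
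finite first moments. Also $\ell=c+\ell_0$, where $\ell_0\ge0$ and
$\int\ell_0=\nu/(2c)$. Proposition~\ref{prop:decay} gives
$E\le C(1+t)^{-1/2}$, and \eqref{energy} gives
$\partial_t(\kappa*E)+c_0D\le C_1\gamma$. Thus
\[
Q(t)=\kappa*E(t)+C_1\gamma((t,\infty))
\]
is nonincreasing, after a change on a null set, and
\begin{equation}\label{tail}
\int_T^\infty B\,dt\le C\,Q(T)+C/T\le CT^{-1/2}\qquad(T\ge1).
\end{equation}
Moreover $\ell_0*\kappa(t)=c\,\kappa((t,\infty))$, whence
$\ell_0*\gamma=O(1/t)$. Therefore
\begin{equation}\label{EQ}
E=c\,\kappa*E+\ell_0*\cD E\le c\,Q+O(1/t).
\end{equation}

\smallskip
\emph{Step 1: localization.} I claim that
\begin{equation}\label{tight}
\lim_{R\to\infty}\ \limsup_{t\to\infty}
\int_{|x\mp ct|>R\sqrt t}|r_\pm(x,t)|\,dx=0 .
\end{equation}
Let $(\eta,q)=(\eta_+,q_+)$ with $K=0$, evaluated at $U$. Then
$\|\eta-q\|_1\le CE$ and
\[
(\cD+\partial_x)\eta\le(\eta-q)_x+C(1+|U|)g_0\gamma .
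\]
Apply $\cS$. At time $t$, test with a function $0\le\varphi\le1$ that
vanishes for $|x-ct|\le R\sqrt t/2$, equals one for
$|x-ct|\ge R\sqrt t$, and satisfies $|\varphi'|\le C/(R\sqrt t)$. The
first term on the right contributes at most
$C\,\ell*E(t)/(R\sqrt t)\le C/R$.

In the second term, the functions $(1+|U|)g_0$ are bounded in $L^1$
and have uniformly small tails. By \eqref{renew}, they are translated
by amounts distributed like $L_t$, or like $L_{t-\tau}$ with $\tau$
weighted by the finite measure $\kappa$. Now $S_y$ has mean $y/c$ and
variance $y\nu/c^3$. By Chebyshev's inequality, this term contributes
at most $C/R^2+o(1)$. Letting $\eps\to0$ proves \eqref{tight}.

\smallskip
\emph{Step 2: the rescaled equation.} Write $r=r_+$ and set
\[
\hat r=u_0-p_0/c-c\int_0^t(r+N)_x\,d\tau .
\]
By \eqref{char}, $\hat r-r=\ell_0*(r+N)_x-\kappa((t,\infty))p_0$.
Hence
\begin{equation}\label{rhat}
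\hat r_t+c\,\hat r_x=c\,\ell_0*(r+N)_{xx}-cN_x
-c\,\kappa((t,\infty))\,p_0' .
\end{equation}
For $0<t\le1$ define
\[
r^T(\xi,t)=\sqrt T\,r(cTt+\sqrt T\xi,Tt),\qquad
N^T(\xi,t)=T\,N(cTt+\sqrt T\xi,Tt).
\]
Then $\|r^T(t)\|_1\le C$ and
$\|r^T(t)\|_2^2+\|N^T(t)\|_1\le Ct^{-1/2}$. Let
$\varphi\in C_0^\infty(\R)$, and test \eqref{rhat} with
$\varphi((x-c\tau)/\sqrt T)$ for $0<\tau<Tt$. The terms with
$\ell_0*N$ and $p_0'$ are $O(T^{-1/2})$. Replacing $c\,\ell_0*r$ by
$\frac\nu2r$ causes an error of at most
$C\int\ell_0(\tau)\min(1,\tau/\sqrt T)\,d\tau=o(1)$. At the final
time, $\hat r$ may be replaced by $r$ with an error $o(1)$. Thus, as
$T\to\infty$,
\begin{equation}\label{weak}
\int r^T(t)\,\varphi=2M_+\varphi(0)
+\int_0^t\!\!\int\Bigl(\frac\nu2r^T\varphi''+cN^T\varphi'\Bigr)+o(1),
\end{equation}
locally uniformly in $t\in(0,1]$.

\smallskip
\emph{Step 3: compactness.} The map $F$ is bi-Lipschitz. Write $U$ as
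$F^{-1}(H)$ plus a remainder, and use \eqref{split} and \eqref{tail}.
For each $\delta>0$, this shows that $r^T$ is the sum of a function
bounded in $L^2(\delta,1;H^1)$ and a function of size $O(T^{-1/2})$ in
$L^2(\delta,1;L^2)$. So mollification in $\xi$ at a scale $\delta'$
changes $r^T$ by at most $C_\delta(\delta'+T^{-1/2})$ in the latter
space. The mollified functions are bounded and Lipschitz continuous in
$\xi$. As $T\to\infty$, they are asymptotically equicontinuous in
$t\in[\delta,1]$ by \eqref{weak}, and they have small tails by
\eqref{tight}. Finally, $\int_0^\delta\|r^T\|_2^2\,dt\le C\sqrt\delta$.
Hence every sequence $T\to\infty$ has a subsequence along which
$r^T\to2\theta$ in $L^2(\R\times(0,1))$, for some $\theta$.

The same holds for $r_-$ in its own frame. The two frames are a
distance $2ct\sqrt T$ apart. So in the frame of $r_+$, the rescaled
$r_-$ tends to zero in $L^2((-R,R)\times(0,1))$ for every $R$, and the
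rescaled $u=(r_++r_-)/2$ tends to $\theta$. It follows that
$N^T\to\frac12\sigma''(0)\theta^2$ in $L^1$ on these sets. By
\eqref{weak}, $\theta$ is a weak solution of \eqref{burgers} with
$M=M_+$.

\smallskip
\emph{Step 4: identification of the limit.} The limit satisfies
$\|\theta\|_1\le C$ and $\|\theta\|_2^2\le Ct^{-1/2}$, and it belongs
to $L^2(\delta,1;H^1)$ for every $\delta>0$. Its primitive
$\Psi=\int_{-\infty}^\xi\theta$ is thus a bounded strong solution of
$\Psi_t+b_0\Psi_\xi^2=\frac\nu2\Psi_{\xi\xi}$. By Duhamel's formula,
$\Psi$ differs by $O(\sqrt t)$ in $L^1$ from the solution of the heat
equation with data $M_+1_{\xi>0}$, and it equals that solution if
$b_0=0$. If $b_0\ne0$, then $e^{-2b_0\Psi/\nu}$ is a bounded solution
of the heat equation with known initial values. In both cases
$\theta=\theta_{M_+}$. Hence the whole family converges. By
\eqref{weak}, also $r^T(1)\rightharpoonup2\theta_{M_+}(1)$ weakly in
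$L^2$.

\smallskip
\emph{Step 5: strong convergence at each time.} Let
$E_*=\sum_\pm\|\theta_{M_\pm}(1)\|_2^2$. One has
$e(U)=\frac14(r_+^2+r_-^2)+O(\min(u^2,|u|^3))$. So the convergence
just proved implies $\sqrt T\,E(Tt)\to E_*t^{-1/2}$ in $L^1(0,1)$.
Since $\kappa$ has mass $1/c$, the function $c\sqrt T\,Q(Tt)$ has the
same limit in $L^1(\frac12,1)$. The monotonicity of $Q$ and \eqref{EQ}
now give
\[
\limsup_{T\to\infty}\sqrt T\,E(T)\le E_* .
\]
Let $\bar U$ be the state whose characteristic variables are
$2\theta_{M_\pm}(\pm x-cT,T)$. Its first component is $\bar u(T)$, and
$\|\bar U\|_\infty=O(T^{-1/2})$. Hence
$\sqrt T\int e(\bar U)\to E_*$. By the weak convergence in Step 4,
$\sqrt T\int\nabla e(\bar U)\cdot(U(T)-\bar U)\to0$. Consequently
\[
\sqrt T\,\|U(T)-\bar U\|_2^2\le C\sqrt T\int e\bigl(U(T)\big|\bar U\bigr)dx\to0 .
\]
This is the assertion in $L^2$. By the Cauchy--Schwarz inequality it
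gives convergence in $L^1$ on the intervals $|x\mp cT|\le R\sqrt T$,
and \eqref{tight} controls the rest.
\end{proof}

\appendix
\section{Scalar Convolution Estimates}

\begin{lemma}\label{lem:comp}
Let $E\ge0$ be bounded and measurable, and suppose that
$\cD E+c_1E^3\le Ch^3$ on $(2,\infty)$ in the sense of distributions,
with $c_1>0$. Then $E\le C_0h$ almost everywhere, for some constant
$C_0$.
\end{lemma}

\begin{proof}
First, $\cD h\ge-Ch^3$ for $t>2$. To see this, note that
$h'=-\frac12h^3\ell$, and that by \eqref{Y}
\[
h(t-\tau)-h(t)\le Ch(t)^3\bigl(Y(t)-Y(t-\tau)\bigr)\qquad(\tau\le t/2).
\]
So the term $dh'$ and the range $\tau\le t/2$ contribute at least
$-Ch^3\cD Y=-Ch^3$. The range $t/2<\tau<t$ contributes at least
\[
-\mu(t/2)\int_0^th\ \ge\ -2t\,\mu(t/2)\,h(t)\ \ge\
-8\,\bar\mu(t/4)\,h(t)\ \ge\ -Ch(t)^3 .
\]
The contribution of $\tau>t$ is positive.

Choose $C_0$ so large that $f=E-C_0h$ is nonpositive for $t<4$ and
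satisfies $\cD f\le-c_1(E^3-C_0^3h^3)$ for $t>2$. The right side is
$-f$ times a function with values in some interval $[0,\Lambda]$.
Hence $\cD f+\Lambda f\le\Lambda f^+$ there. Suppose that
$f_*=\operatorname{ess\,sup}_{(0,T)}f$ is positive. Let $f_\delta$ be
the convolution of $f$ with a mollifier supported in $(0,\delta)$. At
a point where $f_\delta$ attains its positive maximum over $[0,T]$,
one has $\cD f_\delta\ge\bar\mu(T)f_\delta$. Therefore
$(\bar\mu(T)+\Lambda)\max_{[0,T]}f_\delta\le\Lambda f_*$. Letting
$\delta\to0$ gives a contradiction.
\end{proof}

\begin{lemma}\label{lem:poisson}
Let $\psi$ be a test kernel.

\noindent
a) If $\int\psi=0$, then $\int|\psi*P_y|\,dt\le[\psi]\,y^{-1/2}$.

\noindent
b) If $\|N(t)\|_1\le h(t)$ for all $t$, then
$\limsup_{t\to\infty}\|\cD_\psi\cS N(t)\|_1\le C[\psi]$, with $C$
independent of $\psi$.
\end{lemma}

\begin{proof}
The jumps of $S$ form a Poisson process with intensity
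$dy\,\mu(\tau)d\tau$. Let $W_y$ be the sum of $\psi/\mu$ over the
jumps up to $y$, minus $y\int\psi$. This centered compound Poisson
variable has
\[
\E W_y^2=[\psi]^2y,\qquad \E W_y^4=3[\psi]^4y^2+C_\psi y,
\]
where $C_\psi=\int\psi^4/\mu^3<\infty$. Mecke's formula
(\cite[Theorem 4.1]{last}) expresses the expectation of a sum over the
points of a Poisson process as the integral, against the intensity, of
the expectation with one point added. For bounded $f$ it gives
\begin{equation}\label{mecke}
\cD_\psi(P_y*f)(t)=-y^{-1}\,\E\bigl[W_y\,f(t-S_y)\bigr].
\end{equation}
If $\int\psi=0$, the left side is $-\psi*P_y*f(t)$, and a) follows.

For b), let $t\ge2$ and $Y=Y(t)$. I first show that
\begin{equation}\label{occ}
\E\int_0^Rh(t-S_y)^{4/3}\,dy\le C\min(R,Y)\,Y^{-2/3}
\qquad(R>0).
\end{equation}
For $0<t'\le t$, split the integral $\ell*h^{4/3}(t')$ at $t'/2$. By
\eqref{renew} and \eqref{Y},
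\[
\E\int_0^\infty h(t'-S_y)^{4/3}dy=\ell*h^{4/3}(t')
\le CY(t')h(t')^{4/3}\le CY^{1/3}.
\]
This settles the case $R\ge Y$. Let $R<Y$. Until $S$ exceeds $t/2$,
the integrand in \eqref{occ} is at most $CY^{-2/3}$. By the strong
Markov property, the remaining time contributes at most
$CY^{1/3}\,\Prob(S_R>t/2)$. Now
\[
\Prob(S_R>t/2)\le C\,\E(1-e^{-S_R/t})\le CR\,\phi(1/t)\le CR/Y,
\]
because $\tilde\ell(1/t)\ge e^{-1}Y$. This proves \eqref{occ}.

By \eqref{mecke},
\[
\|\cD_\psi\cS N(t)\|_1\le
\int_0^\infty y^{-1}\,\E\bigl[\,|W_y|\,h(t-S_y)\bigr]dy .
\]
Use H\"older's inequality with exponents $4$ and $4/3$, together with
\eqref{occ}. The interval $R<y<2R$ contributes at most
\[
C\bigl([\psi]R^{-1/4}+C_\psi^{1/4}R^{-1/2}\bigr)\min(R,Y)^{3/4}\,Y^{-1/2}.
\]
The sum over $R=2^i$, $i\in\mathbb Z$, is at most
$C[\psi]+CC_\psi^{1/4}Y^{-1/4}$, and $Y\to\infty$.
\end{proof}

\section{Existence of Entropy Solutions}

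Weak solutions are known to exist in situations like those below
(\cite{gripenberg,nrt}). A construction is included in order to verify
\eqref{ent}. If $\mu$ is integrable, then $\phi(s)=ds+O(1)$ with
$d>0$, which forces $a_0=0$ and $a\in C^1[0,\infty)$. So case a)
covers all other kernels.

\begin{proposition}\label{prop:ex}
Under {\rm(K), (S), (D)}, an entropy solution exists in each of the
following cases:

a) $\int_0^\infty\mu=\infty$;

b) $\sigma(u)=u$;

c) the data are bounded, $\sigma$ is smooth, and for some $u_1$ one
has $(u-u_1)\sigma''(u)>0$ for all $u\ne u_1$.
\end{proposition}

\begin{proof}
If $\mu$ is integrable, let $\mu_n=\mu$ and $d_n=d$. Otherwise let
$\mu_n=\mu\,1_{\tau>1/n}$ and $d_n=d+\int_0^{1/n}\tau\mu$. In both
cases $d_n>0$. Define $\cD_n$ and $G_n$ from these and from mollified
data, and solve
\[
\cD_nU_n+F(U_n)_x=n^{-1}\partial_x^2U_n+G_n .
\]
This is a semilinear parabolic system with Lipschitz flux and a
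bounded memory operator. The contraction principle gives a global
solution that belongs to $H^1(0,T;L^2)\cap L^2(0,T;H^2)$ for all $T$.
By the chain rule it satisfies the analogue of \eqref{ent} with
equality, with the additional terms
\[
n^{-1}\eta(U_n)_{xx}-n^{-1}\eta''(U_n)[\partial_xU_n,\partial_xU_n]
\]
on the right. As in Proposition~\ref{prop:decay}, the energies are
bounded uniformly in $n$. On each bounded time interval, so are the
integrals of the dissipation $D_n$ and of
$n^{-1}\|\partial_xU_n\|_2^2$. If a subsequence converges in
$L^2_{loc}$, then its limit solves \eqref{sys}, and \eqref{ent}
follows by Fatou's lemma. It remains to prove compactness.

a) For each $i$ there is a probability density
$\chi_i\in C_0^\infty(0,1)$ with $\chi_i\le\mu/i$. For large $n$,
Jensen's inequality gives
\[
\int_0^T\|F(U_n)-\chi_i*F(U_n)\|_2^2\,dt\le C_T/i .
\]
For fixed $i$, the equation shows that
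$\chi_i*(F(U_n)-n^{-1}\partial_xU_n)$ is bounded in
$H^1(\R\times(0,T))$. Also $n^{-1}\partial_xU_n\to0$ in $L^2$. Hence
$F(U_n)$ is precompact in $L^2_{loc}$, and so is $U_n$.

In the other two cases one may assume that $\mu$ is integrable.

b) By linearity, the energy bound applies to differences of translates
in $x$. Moreover $\partial_tU_n$ is bounded in $L^2(0,T;H^{-1})$.
Compactness follows.

c) The system is the viscous $p$-system with a source that is bounded
by $C(1+\sup_{\tau\le t}\|U_n(\tau)\|_\infty)$. The sublevel sets of
$|v|+|\int_{u_1}^u\sqrt{\sigma'}|$ are convex invariant regions for
the system without source. So the maximum principle and Gronwall's
inequality bound $U_n$ in $L^\infty$ on bounded time intervals. By the
energy bounds and Murat's lemma, $d\,\eta(U_n)_t+q(U_n)_x$ is
precompact in $H^{-1}_{loc}(\R\times(0,\infty))$ for every $C^2$
entropy pair. For such $\sigma$, DiPerna's theorem \cite{diperna}
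states that a bounded sequence with this property has a subsequence
converging almost everywhere.
\end{proof}

\end{document}
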